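\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathbb E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Affine compactifications of distal systems]
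{Banach representations and affine compactifications of distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Glasner and Megrelishvili attached to each Banach space $V$ a compact right
topological semigroup $\E(V)$ and proved, for separable $V$, that it is
metrizable exactly when $V$ is Asplund. We show that a sequence of contractions
which sends some vector to an $l_1$-sequence has no invertible cluster point in
$\E(V)$. Consequently, if the closure of a group of isometries in $\E(V)$ is a
group, then it is metrizable for \emph{every} separable $V$. We use this to
describe all distal systems, minimal or not, which admit a faithful
$E$-compatible affine compactification: for distal systems this property,
injectivity, tameness and hereditary non-sensitivity are equivalent. A Toeplitz
system shows that the equivalence fails for point-distal systems, and solves a
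problem of Glasner and Megrelishvili. Finally we strengthen their generalization
of Ellis' theorem. A compact admissible right topological group is a topological
group as soon as the left translations by the elements of one nonempty
intersection of fewer than $2^{\aleph_0}$ open sets are all Haar measurable, or
all have the Baire property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This work concerns the theory of Banach representations and affine
compactifications developed by Glasner and Megrelishvili in \cite{GM}. We
sharpen its principal results in the case where the enveloping semigroup is a
group.

Recall that the contractions of a Banach space $V$ act on the weak$^*$ compact
dual ball $B^*$, and that $\E(V)$ denotes the enveloping semigroup of this
action. Let $V$ be separable. By \cite[Theorems 6.11 and 6.22]{GM},
metrizability of $\E(V)$ characterizes Asplund spaces, and $\E(V)$ is a
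Rosenthal compactum unless $V$ contains $l_1$, in which case $\E(V)$ contains
$\beta\N$. Thus it is the geometry of $V$ which keeps these semigroups small.

In Section \ref{s:inv} we show that invertibility has the same effect in an
arbitrary Banach space. If contractions converge in $\E(V)$ to a surjective
isometry of $V^*$, then the images of any vector converge in $L_2(\nu)$ for
every Choquet maximal measure $\nu$ on $B^*$ (Theorem \ref{t:strong}). Hence
the copies of $\beta\N\setminus\N$ which arise from $l_1$-sequences contain no
invertible elements (Theorems \ref{t:l1} and \ref{t:dich}). It follows that if
the closure of a group of isometries in $\E(V)$ is a group, then its action on
$B^*$ is hereditarily non-sensitive (HNS), just as if $V$ were Asplund. For
separable $V$ this closure is metrizable (Corollary \ref{c:sep}).

Our main application is to $E$-compatibility. An affine compactification $Q$ of
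a compact system $X\subset Q$ is $E$-compatible when $Q$ and $X$ have the same
enveloping semigroup, and $X$ is injective when the space $P(X)$ of probability
measures has this property. For all compact systems we have
\begin{equation}\label{e:chain}
\text{HNS}\ \Rightarrow\ \text{tame}\ \Rightarrow\ \text{injective}\
\Rightarrow\ \text{some such $Q$ is $E$-compatible}.
\end{equation}
The middle implication is due to K\"ohler \cite{Ko} for metric systems and is
\cite[Theorem 8.2]{GM} in general. In the opposite direction, Glasner
\cite{Gl87} proved that a minimally generated metric distal affine flow is
equicontinuous. From this it was deduced that a \emph{minimal} distal system is
equicontinuous if it is injective \cite{Gl06}, or if it has a faithful
$E$-compatible affine compactification \cite[Proposition 5.4]{GM}. Without
minimality these statements are false (Example \ref{ex:twist}).

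Theorem \ref{t:main} settles the general case: \emph{for every distal system
the four conditions in \eqref{e:chain} are equivalent}. For a metrizable distal
system they hold if and only if the enveloping semigroup is a compact
metrizable group. Behind this lies the fact that every distal affine system is
HNS (Theorem \ref{t:affine}). In the later structure theory of tame flows
\cite{Gl18,HZ} tameness and minimality are hypotheses. Here the first is a
conclusion and the second is not needed.

A $\Z^2$-system for which the last implication in \eqref{e:chain} cannot be
reversed was constructed in \cite{GM}, and \cite[Problem 5.13]{GM} asks for
such examples with $\Z$ as the acting group. In Section \ref{s:toeplitz} we
solve this problem with a minimal metric system, in fact a Toeplitz system
(Theorem \ref{t:toeplitz} and Corollary \ref{c:problem}). So distality cannot
be relaxed to point-distality in Theorem \ref{t:main}.

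The last two sections deal with the generalized Ellis theorem
\cite[Theorem 8.7]{GM}: a compact admissible right topological group is a
topological group if all its left translations are fragmented. Moors \cite{Mo}
gave a direct proof. Other sufficient conditions are metrizability
\cite{Na72}, first countability \cite{MN}, and, by results of Reznichenko
\cite{Re1,Re2}, feeble continuity of all left translations, countable
$\pi$-character, or weight less than $\cc=2^{\aleph_0}$ under Martin's axiom.
For separable metrizable Baire groups, Solecki and Srivastava \cite{SS} had
shown that Baire measurability of all the translations is enough. We prove in
Theorem \ref{t:ellis} that \emph{Haar measurability, or the Baire property,
suffices, and is needed only for the translations by the elements of a single
nonempty intersection of fewer than $\cc$ open sets}. The bound $\cc$ is
optimal. Results on pointwise compact sets of measurable functions often depend
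on additional axioms (see \cite{SF}). Ours does not, because the groups in
question are dyadic. The same method gives a Lusin type theorem for distal
systems (Theorem \ref{t:lusin}).

\section{Preliminaries}

Compact spaces are Hausdorff, Banach spaces are real, and measures on compact
spaces are Radon. None of the dynamical properties considered below depends on
a topology on the acting group $G$, so we regard $G$ as discrete. Results of
\cite{GM} are numbered as in its version of April 2013.

\subsection{Systems and enveloping semigroups}

A \emph{$G$-system} is a compact space $X$ on which $G$ acts by homeomorphisms.
Its \emph{enveloping semigroup} $E(X)=E(G,X)$ is the closure in $X^X$ of the
set of these homeomorphisms. By a classical theorem of Ellis, $X$ is distal if
and only if $E(X)$ is a group. For $f\in C(X)$ we write
$fG=\{f\circ g: g\in G\}$.

A group $P$ with a topology is \emph{right topological} if all its right
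translations are continuous. We denote the left translation $x\mapsto px$ by
$\lambda_p$ and put $\Lambda(P)=\{p: \lambda_p \text{ is continuous}\}$. The
group is \emph{admissible} if $\Lambda(P)$ is dense. A compact admissible right
topological group is called a \emph{CHART group}. In such a group $\Lambda(P)$
is a subgroup, and the closure of any subgroup of $\Lambda(P)$ is again a CHART
group. The enveloping semigroup of a distal system is a CHART group.

Let $V$ be a Banach space. We view each $v\in V$ as a continuous function on
$B^*$. Let $\Theta^{op}$ be the monoid of adjoints of the contractions of $V$.
It acts on $V^*$ from the left and on $V$ from the right, with
$\lan vs,\psi\ran=\lan v,s\psi\ran$. Its closure in the weak$^*$ operator
topology is $\E(V)$. The elements of $\E(V)$ are linear contractions of $V^*$
which need not be weak$^*$ continuous.

\subsection{Tame and HNS systems}

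A bounded sequence $(v_n)$ in a Banach space is an \emph{$l_1$-sequence} if
there is $a>0$ such that $a\sum|c_n|\le\|\sum c_nv_n\|$ for all finitely
supported real sequences $(c_n)$.

A family $F$ of real functions on $X$ is \emph{fragmented} if, for each
$\eps>0$, every nonempty subset of $X$ has a nonempty relatively open part on
which all members of $F$ have oscillation at most $\eps$. A $G$-system $X$ is
\emph{tame} if the single function $f\circ p$ is fragmented for all $f\in C(X)$
and $p\in E(X)$. It is \emph{HNS} if the family $fG$ is fragmented for all
$f\in C(X)$. Every HNS system is tame. Both properties, and also distality,
pass to subsystems, to factors and to actions of subgroups. For a bounded set
$F\subset C(X)$ put
\[
\rho_F(x,y)=\sup_{f\in F}|f(x)-f(y)|.
\]

\begin{f}\label{f:tame}
Let $X$ be a $G$-system.
\begin{enumerate}
\item \cite[Sections 1 and 6]{GM} If $fG$ contains no $l_1$-sequence for each
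$f$ in some point separating subset of $C(X)$, then $X$ is tame.
\item \cite[Section 1]{GM} If $X$ is metrizable, then the pointwise closure of
a bounded subset of $C(X)$ without $l_1$-sequences consists of Baire class 1
functions. It is therefore a Rosenthal compactum.
\item \cite[Theorem 6.12 and Fact 6.21]{GM} Let $X$ be metrizable. Then $X$ is
HNS iff $E(X)$ is metrizable. If $X$ is tame then $E(X)$ is a Rosenthal
compactum, and in particular a Fr\'echet space.
\item \cite{Na87} A bounded set $F\subset C(X)$ is fragmented iff the
pseudometric $\rho_A$ is separable for every countable $A\subset F$.
\end{enumerate}
\end{f}

\begin{f}\label{f:frechet}
\emph{(\cite[Corollary 8.8]{GM} and \cite[Corollary 4.2.2]{AT})}
A CHART group which is a Fr\'echet space is a metrizable topological group.
\end{f}

\subsection{Affine compactifications}

An \emph{affine system} is a compact convex subset $Q$ of a locally convex
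space on which $G$ acts by affine homeomorphisms. It is a \emph{faithful affine
compactification} of a subsystem $X\subset Q$ if $Q$ is the closed convex hull
of $X$. Such a compactification is \emph{$E$-compatible} if the restriction map
$E(Q)\to E(X)$ is injective, and hence an isomorphism. The system $X$ is
\emph{injective} if $P(X)$ is $E$-compatible.

For $f\in C(X)$ and a measure $\mu$ on $X$ define $m(f,\mu)\in l_\infty(G)$ by
\[
m(f,\mu)(g)=\int f(gx)\,d\mu(x).
\]
For a Dirac measure we write $m(f,x)$. Let $\A(X)$ be the closed algebra
generated by all $m(f,x)$ with $f\in C(X)$ and $x\in X$. It is the algebra of
the compactification $G\to E(X)$.

\begin{f}\label{f:compat}
Let $X$ be a $G$-system.
\begin{enumerate}
\item \cite[Theorem 8.2]{GM} If $X$ is tame then it is injective.
\item \cite[Sections 3.1 and 4.1]{GM} Let $W\subset C(X)$ be a closed invariant
subspace which contains the constants and separates points. Its state space is
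a faithful affine compactification of $X$. This compactification is
$E$-compatible iff $m(f,\mu)\in\A(X)$ for all $f\in W$ and $\mu\in P(X)$. In
particular $X$ is injective iff this holds for $W=C(X)$.
\end{enumerate}
\end{f}

For probability measures on a compact convex set, write $\nu\preceq\nu'$ if
$\int\varphi\,d\nu\le\int\varphi\,d\nu'$ for every continuous convex function
$\varphi$. This is a partial order, and every probability measure lies below a
\emph{maximal} one \cite[Section 4]{Ph}.

\section{Invertible elements of the enveloping semigroup of a Banach space}
\label{s:inv}

\begin{defin}
We call $p\in\E(V)$ \emph{invertible} if it is an isometry of $V^*$ onto
itself.
\end{defin}

Every unit of the monoid $\E(V)$ is invertible. No continuity or measurability
of $p$ for the weak$^*$ topology is assumed.

The next theorem is in the spirit of Visintin's principle \cite{Vi} that weak
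convergence to a function with extreme values is strong convergence. Since $p$
need not be measurable, we apply it only to barycenters.

\begin{thm}\label{t:strong}
Let $V$ be a Banach space and let $(s_i)$ be a net in $\Theta^{op}$ which
converges to an invertible $p\in\E(V)$. Then for every maximal probability
measure $\nu$ on $B^*$ and every $v\in V$, the net $(vs_i)$ converges in the
norm of $L_2(\nu)$.
\end{thm}

\begin{proof}
Define a contraction $I:L_1(\nu)\to V^*$ by
$\lan v,Ih\ran=\int h(x)v(x)\,d\nu(x)$. Then
\[
\int h\cdot(vs_i)\,d\nu=\lan v,s_iIh\ran\longrightarrow\lan v,pIh\ran .
\]
So $vs_i$ converges weakly in $L_2(\nu)$ to the function
$\bar v\in L_\infty(\nu)$ determined by $\int h\bar v\,d\nu=\lan v,pIh\ran$. It
remains to prove that $\|vs_i\|_2\to\|\bar v\|_2$. By compactness it is enough
to do this under the assumption that the images of $\nu$ under the maps
$x\mapsto(x,s_ix)$ converge to a probability measure $\lambda$ on
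$B^*\times B^*$. Denote the two coordinates by $x$ and $y$. Then
\begin{equation}\label{e:norm}
\lim_i\|vs_i\|_2^2=\int v(y)^2\,d\lambda .
\end{equation}
The first marginal of $\lambda$ is $\nu$. We regard $L_1(\nu)$ as a subspace of
$L_1(\lambda)$ and let $\EE$ be the conditional expectation onto it.

\smallskip
\noindent\textbf{Step 1:} Pulling back the second coordinate.
\smallskip

Define a contraction $J:L_1(\lambda)\to V^*$ by
$\lan v,Jh\ran=\int h(x,y)v(y)\,d\lambda$. If $h$ is a continuous function of
$x$ alone, then
\[
\lan v,Jh\ran=\lim_i\int h(x)v(s_ix)\,d\nu=\lan v,pIh\ran .
\]
By density,
\begin{equation}\label{e:J}
Jh=pIh\qquad\text{for all } h\in L_1(\nu).
\end{equation}
In particular $\bar v=\EE(v(y))$. Since $p^{-1}J$ is a contraction, there is a
linear contraction $\Phi:V\to L_\infty(\lambda)$ such that
\[
\int h\,\Phi v\,d\lambda=\lan v,p^{-1}Jh\ran
\qquad\text{for all } h\in L_1(\lambda).
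\]
By \eqref{e:J} we have $\EE(\Phi v)=v(x)$ for every $v\in V$.

\smallskip
\noindent\textbf{Step 2:} $\Phi v=v(x)$ for every $v\in V$.
\smallskip

Identify $L_\infty(\lambda)$, as an algebra and a lattice, with $C(\Omega)$,
where $\Omega$ is its Gelfand space. The formula
$\lan v,\eta(\omega)\ran=(\Phi v)(\omega)$ defines a continuous map
$\eta:\Omega\to B^*$. Define a probability measure $\nu'$ on $B^*$ by
$\int\varphi\,d\nu'=\int\varphi\circ\eta\,d\lambda$ for $\varphi\in C(B^*)$.

Let $\varphi=\max_{j\le n}(v_j+c_j)$ with $v_j\in V$ and $c_j\in\R$. As $\EE$
is positive,
\[
\int\varphi\,d\nu'=\int\max_j(\Phi v_j+c_j)\,d\lambda
\ \ge\ \int\max_j(\EE\Phi v_j+c_j)\,d\nu=\int\varphi\,d\nu .
\]
By the theorems of Hahn--Banach and Dini, every continuous convex function on
$B^*$ is a uniform limit of such functions $\varphi$. Thus $\nu\preceq\nu'$,
and $\nu'=\nu$ by maximality. Therefore
\[
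\|\Phi v\|_2^2=\int v^2\,d\nu'=\int v^2\,d\nu=\|\EE\Phi v\|_2^2 .
\]
Since $\EE$ is an orthogonal projection in $L_2(\lambda)$, we get
$\Phi v=\EE\Phi v=v(x)$.

\smallskip
\noindent\textbf{Step 3:} Conclusion.
\smallskip

Step 2 says that $p^{-1}Jh=I\EE h$ for every $h\in L_1(\lambda)$. Applying $p$
and using \eqref{e:J}, we obtain $Jh=J\EE h$. Take $h=v(y)$ and evaluate both
sides at $v$. This gives
\[
\int v(y)^2\,d\lambda=\int\bar v(x)\,v(y)\,d\lambda=\|\bar v\|_2^2 .
\]
In view of \eqref{e:norm} the proof is complete.
\end{proof}

\begin{thm}\label{t:l1}
Let $V$ be a Banach space and let $(s_n)$ be a sequence in $\Theta^{op}$. If
$(vs_n)$ is an $l_1$-sequence for some $v\in V$, then no cluster point of
$(s_n)$ in $\E(V)$ is invertible.
\end{thm}

\begin{proof}
Put $v_n=vs_n$ and let $a>0$ be an $l_1$-constant for this sequence. By the
Hahn--Banach theorem the range of the continuous map $B^*\to\R^\N$,
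$x\mapsto(v_n(x))_n$, contains $\{-a,a\}^\N$. Lift the symmetric Bernoulli
measure to a probability measure $\nu_0$ on $B^*$, and choose a maximal
$\nu\succeq\nu_0$. The functions $(v_n-v_k)^2$ are convex, so
\[
\int(v_n-v_k)^2\,d\nu\ \ge\ \int(v_n-v_k)^2\,d\nu_0=2a^2\qquad(n\ne k).
\]
Hence no subnet of $(v_n)$ converges in $L_2(\nu)$. Now apply Theorem
\ref{t:strong}.
\end{proof}

This yields the following refinement of the dichotomy in
\cite[Theorem 6.22]{GM}.

\begin{thm}\label{t:dich}
Let $V$ be a separable Banach space, let $A\subset\Theta^{op}$ be any subset,
and let $\overline A$ be its closure in $\E(V)$. Exactly one of the following
holds.
\begin{enumerate}
\item $\overline A$ is a Rosenthal compactum.
\item $A$ contains a sequence whose closure is homeomorphic to $\beta\N$ and
whose cluster points are non-invertible and lie outside $\Theta^{op}$.
\end{enumerate}
In particular \emph{(1)} holds whenever $\overline A\setminus\Theta^{op}$
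consists of invertible elements.
\end{thm}

\begin{proof}
Suppose that no set $vA$ contains an $l_1$-sequence. By Fact \ref{f:tame}.2,
each set $\{v\circ p:p\in\overline A\}\subset\R^{B^*}$ is a Rosenthal
compactum. Letting $v$ run over a countable dense subset of $V$, we embed
$\overline A$ in a countable product of Rosenthal compacta. So (1) holds.

Otherwise some $(vs_n)$ with $s_n\in A$ is an $l_1$-sequence. For each
$M\subset\N$ there is $\psi\in V^*$ such that $\lan v,s_n\psi\ran$ equals $1$
for $n\in M$ and $0$ for $n\notin M$. Hence the closure of $\{s_n\}$ is a copy
of $\beta\N$. A cluster point $p$ is not invertible by Theorem \ref{t:l1}. If
$p$ belonged to $\Theta^{op}$, then $vp\in V$ would be a weak cluster point of
an $l_1$-sequence, which is impossible. So (2) holds.

The two cases exclude each other because $\beta\N$ is not a Fr\'echet space.
\end{proof}

\section{$E$-compatibility for distal systems}\label{s:distal}

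\subsection{Distal affine systems}

\begin{lem}\label{l:tamedistal}
Every tame distal system $X$ is HNS.
\end{lem}

\begin{proof}
Let $f\in C(X)$. By Fact \ref{f:tame}.4 it suffices to show that $\rho_{fH}$ is
separable for each countable subgroup $H$ of $G$. Let $\pi:X\to Y$ be the
metrizable $H$-factor given by $\pi(x)=(f(gx))_{g\in H}$, and write
$f=f_0\circ\pi$. The $H$-system $Y$ is tame and distal. By Facts \ref{f:tame}.3
and \ref{f:frechet}, $E(H,Y)$ is metrizable. Associate to $x\in X$ the function
$p\mapsto f_0(p\pi(x))$. This maps $(X,\rho_{fH})$ isometrically into the
separable space $C(E(H,Y))$.
\end{proof}

\begin{thm}\label{t:affine}
Every distal affine system $Q$ is HNS.
\end{thm}

\begin{proof}
Let $V$ be the Banach space of continuous affine functions on $Q$. The group
$G$ acts on $V$ by isometries, and $Q$ is identified with the state space of
$V$, which linearly spans $V^*$. Therefore the restriction map from the closure
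of $G$ in $\E(V)$ onto $E(Q)$ is an isomorphism. Since $Q$ is distal, this
closure is a group, and so it consists of invertible elements. By Theorem
\ref{t:l1}, no orbit $fG$ with $f\in V$ contains an $l_1$-sequence. As $V$
separates the points of $Q$, the system is tame (Fact \ref{f:tame}.1). Now use
Lemma \ref{l:tamedistal}.
\end{proof}

\begin{cor}\label{c:sep}
Let $V$ be an arbitrary Banach space and let $G\subset\Theta^{op}$ be a group
of isometries whose closure $P$ in $\E(V)$ is a group. Then $(G,B^*)$ is HNS.
If $V$ is separable then $P$ is a compact metrizable topological group.
\end{cor}

\begin{proof}
We have $P=E(G,B^*)$, so $B^*$ is a distal affine system. Apply Theorem
\ref{t:affine} and then Facts \ref{f:tame}.3 and \ref{f:frechet}.
\end{proof}

That $P$ is a topological group was known \cite[Theorem 5.5]{GM}. The new
points are the HNS property and metrizability, which \cite{GM} provides when
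$V$ is Asplund.

\subsection{The main equivalence}

\begin{thm}\label{t:main}
Let $X$ be a distal $G$-system, not necessarily minimal or metrizable. The
following are equivalent:
\begin{enumerate}
\item $X$ admits a faithful $E$-compatible affine compactification.
\item $X$ is injective.
\item $X$ is tame.
\item $X$ is HNS.
\end{enumerate}
If $X$ is metrizable, they are also equivalent to:
\begin{enumerate}
\item[(5)] $E(X)$ is a compact metrizable topological group.
\end{enumerate}
\end{thm}

\begin{proof}
(4) $\Rightarrow$ (3) $\Rightarrow$ (2) $\Rightarrow$ (1): These implications
hold for all systems; see Fact \ref{f:compat}.1.

(1) $\Rightarrow$ (4): Let $Q\supset X$ be $E$-compatible. Then $E(Q)$ is
isomorphic to the group $E(X)$, so $Q$ is distal. By Theorem \ref{t:affine},
$Q$ is HNS, and hence so is its subsystem $X$.

(4) $\Leftrightarrow$ (5): Use Facts \ref{f:tame}.3 and \ref{f:frechet}.
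\end{proof}

By \cite[Theorem 7.1]{GM}, condition (4) means that representations on Asplund
spaces separate the points of $X$. So a metrizable distal system with a
faithful $E$-compatible representation on some Banach space has a faithful
representation on a separable Asplund space. For minimal $X$, condition (3) is
equivalent to equicontinuity \cite[Corollary 8.9]{GM}, and we recover
\cite[Proposition 5.4]{GM}.

\begin{ex}\label{ex:twist}
For a closed set $C\subset\T=\R/\Z$, let $\Z$ act on $X_C=C\times\T$ by
$(c,y)\mapsto(c,y+c)$. This system is distal and all its minimal subsystems are
equicontinuous. Its enveloping semigroup is the compact topological group dual
to the discrete group generated by $C$. Thus
\cite[Proposition 5.4 and Theorem 5.5]{GM} give no obstruction to
$E$-compatibility. By Theorem \ref{t:main}, $X_C$ has a faithful $E$-compatible
affine compactification if and only if $C$ is countable. For countably infinite
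$C$ we get a distal injective system which is not equicontinuous.
\end{ex}

\section{A non-injective Toeplitz system with an $E$-compatible affine
compactification}\label{s:toeplitz}

As in \cite{GM}, a \emph{Toeplitz system} is a minimal almost one-to-one
extension of an adding machine. Such systems are point-distal. We use the
standard construction from a function on the adding machine with few
discontinuities, a so-called semicocycle (see \cite{Do}). One fiber will carry
the same kind of obstruction as the $\Z^2$-system of \cite[Example 5.12]{GM}.

\begin{thm}\label{t:toeplitz}
There is a metrizable Toeplitz $\Z$-system which admits a faithful
$E$-compatible affine compactification and is not injective.
\end{thm}

\begin{proof}
\textbf{Step 1:} The construction.
\smallskip

Let $K$ be the group of $2$-adic integers, with valuation $\ord$. Fix
$\theta\in K\setminus\Z$. For $j\ge1$ put
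$U_j=\{k\in K:\ord(k-\theta)=2j-1\}$ and choose an integer $d_j\in U_j$. Then
$U_j=d_j+2^{2j}K$ and $d_j\to\theta$. Put $D=\{d_j:j\ge1\}$. The set
$\Delta=D\cup\{\theta\}$ is closed and countable.

Let $j\mapsto(a_j,b_j)$ enumerate $\N^2$ without repetitions, and let
$\Sigma=\{0,1,-1\}^2$. Let $\Gamma$ be the compact set of all sequences
$\omega$ in $\Sigma$ of the form
\[
\omega(j)=(\alpha(a_j),\beta(b_j)),\qquad \alpha,\beta\in\{1,-1\}^\N .
\]
Choose $\omega_l\in\Gamma$, $l\in\N$, so that $\omega_l$ is a fixed element
$\omega^*$ for all odd $l$, and every point of $\Gamma$ is a cluster point of
$(\omega_l)$. Define a continuous map $F=(F_1,F_2):K\setminus\Delta\to\Sigma$
by
\[
F(k)=\begin{cases}
\omega_{\ord(k-d_j)}(j)&\text{if } k\in U_j\setminus\{d_j\},\\
(0,0)&\text{if } \ord(k-\theta)\text{ is even}.
\end{cases}
\]
Let $K_0=K\setminus(\Z\cup(\theta+\Z))$, and let $X$ be the closure of
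\[
\{(k,(F(k+n))_{n\in\Z}):k\in K_0\}
\]
in $K\times\Sigma^\Z$. The generator $T$ of the action adds $1$ to the first
coordinate and shifts the second. By the continuity of $F$,
\begin{equation}\label{e:fiber}
x(n)=F(k+n)\qquad\text{whenever }(k,x)\in X\text{ and }k+n\notin\Delta .
\end{equation}
So the fibers over $K_0$ are singletons, and their union is dense. Every
subsystem projects onto $K$ and therefore contains this union. Hence $X$ is a
Toeplitz system.

By \eqref{e:fiber}, the fibers over $\theta+\Z$ are finite. If $k\in K_0$ and
$\ord k\ge2j$, then $F(k+d_j)=\omega_{\ord k}(j)$. Letting $k\to0$, we see that
the fiber $X_0$ over $0$ consists exactly of the points $(0,x)$ such that
\[
x(n)=F(n)\ \text{ for } n\notin D,\qquad (x(d_j))_{j\ge1}\in\Gamma .
\]

\smallskip
\noindent\textbf{Step 2:} An $E$-compatible affine compactification.
\smallskip

Let $f_1(k,x)$ and $f_2(k,x)$ be the two components of $x(0)$. Let $W$ be the
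closed linear span of $C(K)$ and of all the functions $f_i\circ T^n$. It is
invariant, contains the constants and separates points. We check the criterion
of Fact \ref{f:compat}.2. The algebra $\A(X)$ is shift invariant and contains
$C(K)|_\Z$, and $m(f,\mu)\in C(K)|_\Z$ for $f\in C(K)$. So it suffices to show
that $m(f_i,\mu)\in\A(X)$ for $i=1,2$ and $\mu\in P(X)$.

Each $\mu$ is the norm convergent sum of a measure whose projection to $K$ has
no atoms and of countably many measures carried by single fibers. We treat the
summands separately.

If the projection $\sigma$ of $\mu$ has no atoms, then
$m(f_i,\mu)(n)=\int F_i(k+n)\,d\sigma(k)$. Since $\Delta$ is countable,
dominated convergence shows that the right hand side is a continuous function
of $n\in K$. So $m(f_i,\mu)\in\A(X)$.

Measures on finite fibers are linear combinations of Dirac measures. By shift
invariance there remains only the case $\mu\in P(X_0)$. Fix $z\in X_0$. The
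function $m(f_1,\mu)-m(f_1,z)$ vanishes off $D$, and its value at $d_j$ depends
only on $a_j$. Hence it lies in the closed linear span of the indicators of the
sets $\{d_j:a_j\in M\}$, $M\subset\N$. Each of these indicators equals
$\frac12(m(f_1,z')-m(f_1,z''))$ for suitable $z',z''\in X_0$. Thus
$m(f_1,\mu)\in\A(X)$. The argument for $f_2$ is symmetric.

\smallskip
\noindent\textbf{Step 3:} $X$ is not injective.
\smallskip

Identify $D$ with $\N^2$ by $d_j\leftrightarrow(a_j,b_j)$. Let $\mathcal B$ be
the closed subalgebra of $l_\infty(\N^2)$ generated by the functions of one
variable. It contains the constants and the indicators of points, and hence
every function $u$ for which $\lim_ju(d_j)$ exists.

We claim that $\A(X)|_D\subset\mathcal B$. By the Stone--Weierstrass theorem,
$\A(X)$ is generated by $C(K)|_\Z$ and by the components of the sequences $x$
with $(k,x)\in X$. Functions from $C(K)$ converge along $(d_j)$. For a point
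$(k,x)\in X$ there are three cases.
\begin{itemize}
\item If $k=0$, each component of $x|_D$ is a function of one variable.
\item If $k+\theta\notin\Delta$, then $x(d_j)\to F(k+\theta)$ by
\eqref{e:fiber}.
\item If $k+\theta=d_r$, then $k+d_j-d_r=d_j-\theta$ has the odd valuation
$2j-1$. So $x(d_j)=\omega^*(r)$ for all $j>r$.
\end{itemize}
This proves the claim.

Now choose $\alpha=\beta$ at random according to the symmetric Bernoulli
measure, and let $\mu$ be the resulting measure on $X_0$. The restriction of
$m(f_1f_2,\mu)$ to $D$ is the indicator of the diagonal of $\N^2$. For every
$u\in\mathcal B$ the set of rows $\{u(a,\cdot):a\in\N\}$ is totally bounded in
$l_\infty(\N)$, and this fails for the diagonal. Therefore
$m(f_1f_2,\mu)\notin\A(X)$, and $X$ is not injective.
\end{proof}

The next corollary gives both assertions of \cite[Example 5.12]{GM} for the
group $\Z$, and so answers \cite[Problem 5.13]{GM}. For the terminology on
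introversion see \cite[Sections 3 and 4]{GM}.

\begin{cor}\label{c:problem}
Let $X$ be the system of Theorem \ref{t:toeplitz}.
\begin{enumerate}
\item The semigroup compactification $E(X)$ of $\Z$ is a non-injective
$\Z$-system which admits a faithful $E$-compatible affine compactification.
\item The algebra $\A(X)\subset l_\infty(\Z)$ is m-introverted and
intro-generated, but it is not introverted.
\end{enumerate}
\end{cor}

\begin{proof}
The state space of $W$ spans $W^*$. So by Step 2, $\Z\to E(X)$ is the operator
compactification of the representation on $W$. By
\cite[Proposition 4.10]{GM}, its algebra $\A(X)$ is intro-generated and $E(X)$
extends to an affine semigroup compactification. The latter is $E$-compatible
by \cite[Proposition 4.8]{GM}. Since $X$ is point-transitive and not injective,
$E(X)$ is not injective \cite[Lemma 4.14]{GM}. Hence the m-introverted algebra
$\A(X)$ is not introverted \cite[Theorem 4.13]{GM}.
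\end{proof}

\begin{remark}
The implication (2) $\Rightarrow$ (3) of Theorem \ref{t:main} also fails for
Toeplitz systems. Repeat Step 1 with $\Gamma$ the set of all sequences in
$\{1,-1\}^2$. Then $(f_1\circ T^{d_j})$ takes all patterns of signs on $X_0$,
so it is an $l_1$-sequence and the system is not tame. On the other hand,
$\A(X)$ now contains every bounded function supported on finitely many
translates of $D$. Hence the argument of Step 2 applies to every continuous
function of $k$ and finitely many coordinates of $x$. These functions are dense
in $C(X)$, so the system is injective.
\end{remark}

\section{Dyadic compacta and measurability}\label{s:dyadic}

\subsection{CHART groups are dyadic}

A compact space is \emph{dyadic} if it is a continuous image of a Cantor cube
$2^B$. We need the following form of Furstenberg's structure theorem, due to
Namioka and to Milnes and Pym.

\begin{f}\label{f:MP}
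\emph{(\cite{Na72,MP}; for this generality see
\cite[Theorems 1.8 and 1.9]{Lo})}
Let $P$ be a CHART group.
\begin{enumerate}
\item There is a decreasing transfinite sequence $(L_\xi)_{\xi\le\xi_0}$ of
closed normal subgroups, with $L_0=P$, $L_{\xi_0}=\{e\}$ and
$L_\xi=\bigcap_{\eta<\xi}L_\eta$ for limit $\xi$, with the following
properties. Each $P/L_\xi$ is Hausdorff, and each $L_\xi/L_{\xi+1}$ is a
compact topological group whose action on $P/L_{\xi+1}$ by right multiplication
is jointly continuous.
\item $P$ carries a unique right invariant probability measure, its \emph{Haar
measure}. This measure is invariant under the left translations by elements of
$\Lambda(P)$.
\end{enumerate}
\end{f}

Compact topological groups are dyadic by the theorem of Ivanovskii and
Kuzminov. Given Fact \ref{f:MP}, the usual inverse limit argument (compare
Haydon \cite{Ha}) applies to CHART groups as well.

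\begin{prop}\label{p:dyadic}
Every CHART group $P$ is dyadic.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, each compact group $L_\xi/L_{\xi+1}$ has a
continuous well ordered chain of closed normal subgroups which decreases to
$\{e\}$ and whose successive quotients are Lie groups. Insert the corresponding
orbit spaces of $P/L_{\xi+1}$ between $P/L_\xi$ and $P/L_{\xi+1}$. We obtain an
inverse system $(P_\gamma)_{\gamma\le\gamma_0}$ of compact spaces which begins
with a point, ends with $P$, and is continuous at limit ordinals. Each map
$P_{\gamma+1}\to P_\gamma$ is the orbit map of a free continuous right action
of a compact Lie group $K_\gamma$. By Gleason's theorem \cite{Gle} it has local
continuous sections.

Let $\mathcal C$ be the Cantor set. We construct compatible continuous
surjections $\pi_\gamma:\mathcal C^\gamma\to P_\gamma$. At limit ordinals take
the inverse limit. Suppose that $\pi_\gamma$ is given. Its domain is compact
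and zero-dimensional, so local sections can be patched over a finite clopen
partition to give a continuous lift
$\sigma:\mathcal C^\gamma\to P_{\gamma+1}$. Choose a continuous surjection
$\tau:\mathcal C\to K_\gamma$ and put $\pi_{\gamma+1}(t,c)=\sigma(t)\tau(c)$.
\end{proof}

\subsection{A measurability theorem}

By a \emph{$G_\kappa$-set} we mean an intersection of at most $\kappa$ open
sets. A \emph{$G_{<\cc}$-set} is a $G_\kappa$-set for some $\kappa<\cc$. The
device of indexing by a Bernstein set in the next proof comes from the theorem
on nonmeasurable unions of Brzuchowski, Cicho\'n, Grzegorek and
Ryll-Nardzewski \cite{BCGR}.

\begin{lem}\label{l:test}
Let $D$ be a dyadic compactum with a dense sequence $(z_n)$. Let $\kappa<\cc$,
and for each $n$ let $Z_n$ be a $G_\kappa$-set containing $z_n$. Then
$\bigcup_nZ_n$ contains a countable set $S$, dense in $D$, with the following
property. If $\F\subset C(D)$ and the set of restrictions $\F|_S$ is analytic
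in $\R^S$, then $\F$ is norm separable.
\end{lem}

\begin{proof}
We may assume that $\kappa$ is infinite. The weight of $D$ is at most $\cc$,
and a continuous real function on a Cantor cube depends on countably many
coordinates. So there is a continuous surjection $\pi:2^B\to D$ with
$|B|\le\cc$. Choose $t_n\in\pi^{-1}(z_n)$. There is a set $B_1\subset B$ with
$|B_1|\le\kappa$ such that, for $u_n=t_n|_{B_1}$ and $B_2=B\setminus B_1$,
\[
\pi(\{u_n\}\times2^{B_2})\subset Z_n\qquad\text{for all } n.
\]
Identify $B_2$ with a subset of a Bernstein set in $\R$. Then $B_2$ contains no
Cantor set, so every analytic subset of $\R$ contained in $B_2$ is countable.

By an \emph{interval} we mean a set $[r,r')$ with rational endpoints. Let
$R\subset2^{B_2}$ be the countable dense set of indicators of finite unions of
intervals, and put
\[
S=\{\pi(u_n,w):n\in\N,\ w\in R\}.
\]
The closure of $S$ contains every $z_n$, so $S$ is dense.

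For $\varphi\in C(D)$ put $\varphi_n(w)=\varphi(\pi(u_n,w))$. For an interval
$J$ and for $t\in\R$ define
\begin{align*}
o_n(\varphi,J)&=\sup\{|\varphi_n(w)-\varphi_n(w')|:
w,w'\in R,\ w=w'\text{ off }J\},\\
o_n(\varphi,t)&=\inf\{o_n(\varphi,J): t\in J\}.
\end{align*}
Then $o_n(\varphi,t)$ is given by a Borel function of
$(\varphi|_S,t)\in\R^S\times\R$. We note two properties.
\begin{itemize}
\item If $t\notin B_2$, then $o_n(\varphi,t)=0$. Indeed, $\varphi_n$ is
determined up to any given $\eps$ by finitely many coordinates, and $t$ lies in
an interval which misses them.
\item If $t\in B_2$ and $o_n(\varphi,t)=0$, then $\varphi_n$ does not depend on
the coordinate $t$. Indeed, the pairs from $R$ which agree off $J$ are dense
among all pairs which agree off $J$.
\end{itemize}

Now suppose that $\F|_S$ is analytic. The set
\[
B_0=\{t\in\R: o_n(\varphi,t)>0\text{ for some } n
\text{ and some }\varphi\in\F\}
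\]
is analytic and contained in $B_2$, so it is countable. By continuity, each
$\varphi_n$ with $\varphi\in\F$ depends only on the coordinates in $B_0$. Let
$U$ be the closure of $\{u_n:n\in\N\}$ in $2^{B_1}$. Then $\pi$ maps
$U\times2^{B_2}$ onto $D$, and on this set every $\varphi\circ\pi$ with
$\varphi\in\F$ factors through $U\times2^{B_0}$. Thus $\F$ embeds isometrically
in $C(U\times2^{B_0})$, and its density is at most $\kappa$.

Suppose that $\F$ is not separable. Then for some $\eps>0$ it has uncountably
many members at mutual distances greater than $\eps$. Write $\F|_S$ as a
continuous image of $\N^\N$. Since $S$ is dense, the relation
$\|\varphi-\varphi'\|>\eps$ pulls back to an open relation on $\N^\N$. There is
an uncountable set of pairwise related points, and after discarding countably
many points it has no isolated points. A Cantor scheme of clopen sets meeting
this set now produces a Cantor set of pairwise related points. So the density
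of $\F$ is at least $\cc$, a contradiction.
\end{proof}

In the rest of the paper $\I$ denotes one of two $\sigma$-ideals on a compact
space $X$: the null sets of a probability measure, or, provided that $X$
satisfies the countable chain condition, the meager sets. A real function is
\emph{$\I$-measurable} if it is measurable for the completed measure or,
respectively, has the Baire property.

\begin{lem}\label{l:perfect}
Let $h:X\to\R^\N$ have $\I$-measurable coordinates. Then there is an analytic
set $A\subset h(X)$ with $X\setminus h^{-1}(A)\in\I$.
\end{lem}

\begin{proof}
For a measure, Lusin's theorem provides a $\sigma$-compact $A$.

For category, there are dense open sets $O_n$ such that the restriction of $h$
to $X'=\bigcap_nO_n$ is continuous. Fix a compatible metric on $\R^\N$ and put
$\mathcal U_0=\{X\}$. For $n\ge1$ let $\mathcal U_n$ be a maximal disjoint
family of nonempty open sets $U$ such that $\overline U$ lies in $O_n$ and in a
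member of $\mathcal U_{n-1}$, and $h(U\cap X')$ has diameter less than $1/n$.
Each $\mathcal U_n$ is countable and has dense union. The decreasing sequences
$(U_n)$ with $U_n\in\mathcal U_n$ form a Polish space. For each of them,
$\bigcap_nU_n$ is a nonempty subset of $X'$ on which $h$ is constant, and this
constant depends continuously on the sequence. The set $A$ of these constants
is analytic, and $h^{-1}(A)$ contains the comeager set
$\bigcap_n\bigcup\mathcal U_n$.
\end{proof}

\begin{prop}\label{p:pettis}
Let $D$ and $Z_n$ be as in Lemma \ref{l:test}. Let $x\mapsto F_x$ be a map from
$X$ to $C(D)$ such that $x\mapsto F_x(z)$ is $\I$-measurable for every
$z\in\bigcup_nZ_n$. Then there is $N\in\I$ such that $\{F_x:x\notin N\}$ is
norm separable.
\end{prop}

\begin{proof}
Take $S$ from Lemma \ref{l:test} and apply Lemma \ref{l:perfect} to
$h(x)=F_x|_S$. Put $N=X\setminus h^{-1}(A)$. The family
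$\F=\{F_x:x\notin N\}$ satisfies $\F|_S=A$, so it is separable.
\end{proof}

\section{A measurable form of Ellis' theorem}\label{s:ellis}

\begin{defin}
A self-map $p$ of a compact space $X$ is \emph{$\I$-measurable} if $f\circ p$
is $\I$-measurable for every $f\in C(X)$. According to the choice of $\I$, we
say that $p$ is \emph{$\mu$-measurable} or \emph{has the Baire property}.
\end{defin}

Thus nothing is required of the preimages of general open sets. A fragmented
real function on a compact space is continuous at every point of a dense
$G_\delta$-set. So in a tame system all elements of $E(X)$ have the Baire
property.

\subsection{Two lemmas}

\begin{lem}\label{l:balls}
Let $X$ be a minimal $G$-system which is not equicontinuous. There are
$f\in C(X)$, $\eps>0$ and a countable subgroup $H$ of $G$ such that every ball
$\{y:\rho_{fH}(x,y)\le\eps\}$ is a closed $G_\delta$-set which is null for
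every invariant probability measure.
\end{lem}

\begin{proof}
Choose $f$ so that $fG$ is not totally bounded in $C(X)$. The rows of a bounded
matrix are totally bounded in the supremum norm iff its columns are. Hence $X$
is not totally bounded for $\rho_{fG}$. So there is $\eps>0$ such that, for
each $n$, some $n$ points have mutual $\rho_{fG}$-distances greater than
$2\eps$.

This is an open condition on $n$-tuples. By minimality, for every $x\in X$ it
holds for some tuple $(g_1x,\dots,g_nx)$, and finitely many elements of $G$
witness the inequalities. The same elements work in a neighborhood of $x$. By
compactness, one finite subset of $G$ supplies the $g_i$ and the witnesses for
all $x\in X$. Let $H$ be generated by these finite sets, $n\in\N$.

The group $H$ acts by $\rho_{fH}$-isometries. Therefore each ball of radius
$\eps$ has $n$ pairwise disjoint translates for every $n$, and so it is null.
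It is a closed $G_\delta$-set because $H$ is countable.
\end{proof}

The Haar measure of a CHART group has full support, since finitely many right
translates of any nonempty open set cover the group. In particular CHART groups
satisfy the countable chain condition.

\begin{lem}\label{l:preserve}
Let $P$ be a CHART group and let $\I$ be the ideal of Haar null sets or the
ideal of meager sets. If $\lambda_z$ is $\I$-measurable and $C\subset P$ is a
Haar null closed $G_\delta$-set, then $\lambda_z^{-1}(C)\in\I$.
\end{lem}

\begin{proof}
The indicator of $C$ is the limit of a decreasing sequence of continuous
functions, so the indicator of $\lambda_z^{-1}(C)$ is $\I$-measurable. Note
also that $\lambda_z$ commutes with the right translations.

For the Haar measure $\mu$, the functional $f\mapsto\int f(zx)\,d\mu(x)$ is a
right invariant mean on $C(P)$. By uniqueness it equals $\mu$. Passing to the
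limit, we get $\mu(\lambda_z^{-1}(C))=\mu(C)=0$.

For category, suppose that $\lambda_z^{-1}(C)$ is not meager. Then it is
comeager in some nonempty open set $U$. Cover $P$ by finitely many sets $Ur_i$
and put $C'=\bigcup_iCr_i$. Then $\lambda_z^{-1}(C')$ is comeager in $P$. The
closed set $C'$ is null, so $C'\ne P$, and finitely many of its right
translates have empty intersection. But the preimages of these translates under
$\lambda_z$ are all comeager. This contradicts Baire's theorem.
\end{proof}

\subsection{Right topological groups}

\begin{thm}\label{t:ellis}
\emph{(A measurable Ellis theorem)}
Let $P$ be a CHART group. The following are equivalent:
\begin{enumerate}
\item $P$ is a topological group.
\item There is a nonempty $G_{<\cc}$-set $Z\subset P$ such that $\lambda_z$ is
Haar measurable for every $z\in Z$.
\item There is a nonempty $G_{<\cc}$-set $Z\subset P$ such that $\lambda_z$ has
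the Baire property for every $z\in Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3). Assume (2) or (3), let $\I$ be the
corresponding ideal, and suppose that $P$ is not a topological group.

The group $G=\Lambda(P)$ acts minimally on $P$ by left translations. This
action is not equicontinuous. Otherwise every $\lambda_p$ would be continuous,
and $P$ would be a topological group by the classical theorem of Ellis. Take
$f$, $\eps$ and $H$ from Lemma \ref{l:balls}. The closure $D$ of $H$ in $P$ is
a CHART group, so it is dyadic by Proposition \ref{p:dyadic}.

Let $Z$ be a $G_\kappa$-set, where $\kappa<\cc$, and fix $z\in Z$. For
$g\in H$, the set $Z_g=D\cap gZz^{-1}$ is a $G_\kappa$-set in $D$ which
contains $g$. For $x\in P$ define $F_x\in C(D)$ by
\[
F_x(d)=f(dzx).
\]
If $d=gz'z^{-1}\in Z_g$ with $z'\in Z$, then $F_x(d)=(f\circ\lambda_g)(z'x)$,
which is an $\I$-measurable function of $x$. By Proposition \ref{p:pettis},
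there is $N\in\I$ such that $\{F_x:x\notin N\}$ is separable.

Since $H$ is dense in $D$, we have $\|F_x-F_y\|=\rho_{fH}(zx,zy)$. Hence
$P\setminus N$ is covered by countably many sets $\lambda_z^{-1}(C)$, where $C$
is a closed $\rho_{fH}$-ball of radius $\eps$. By Fact \ref{f:MP}.2 and Lemma
\ref{l:balls}, these balls are Haar null closed $G_\delta$-sets. Lemma
\ref{l:preserve} now gives $P\in\I$, which is absurd.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item With $Z=P$, condition (3) contains the generalized Ellis theorem
\cite[Theorem 8.7]{GM}. With $Z=\{e\}$ it contains the results on metrizable
and first countable groups \cite{Na72,MN}, and the result of \cite{Re1} on
groups of weight less than $\cc$, without Martin's axiom.
\item The bound $\cc$ cannot be improved. The enveloping group of the minimal
distal system $(x,y)\mapsto(x+\alpha,y+x)$ on $\T^2$, with $\alpha$ irrational,
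is not a topological group. It has weight at most $\cc$, so $\{e\}$ is an
intersection of $\cc$ open sets.
\item Admissibility cannot be omitted from Theorem \ref{t:ellis}. There is a
compact metrizable right topological group which is not a topological group
(an example of Milnes; see \cite[Example 1]{Re1}), and in it one may take
$Z=\{e\}$.
\end{enumerate}
\end{remark}

\subsection{Distal systems}

First we replace tameness in \cite[Corollary 8.9]{GM} by measurability for one
invariant measure.

\begin{cor}
Let $X$ be a minimal distal $G$-system with an invariant probability measure
$\mu$. If every element of $E(X)$ is $\mu$-measurable, then $X$ is
equicontinuous.
\end{cor}

\begin{proof}
Otherwise take $f$, $\eps$ and $H$ from Lemma \ref{l:balls}. Apply Proposition
\ref{p:pettis} with $D=Z_n=E(H,X)$ and $F_x(p)=f(px)$. It shows that countably
many $\rho_{fH}$-balls of radius $\eps$ cover a set of full measure. But these
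balls are null.
\end{proof}

Our last result is a form of the implication (3) $\Rightarrow$ (4) of Theorem
\ref{t:main} which holds for each measure separately. Neither minimality nor
invariance is assumed.

\begin{thm}\label{t:lusin}
Let $X$ be a metrizable distal $G$-system and let $\mu\in P(X)$. The following
are equivalent:
\begin{enumerate}
\item Some nonempty $G_{<\cc}$-set $Z\subset E(X)$ consists of $\mu$-measurable
maps.
\item Every element of $E(X)$ is $\mu$-measurable.
\item For every $\delta>0$ there is a compact set $M\subset X$ with
$\mu(M)>1-\delta$ such that the maps $g|_M$, $g\in G$, are equicontinuous.
\end{enumerate}
\end{thm}

\begin{proof}
(3) $\Rightarrow$ (2): The restriction of any $p\in E(X)$ to any such $M$ is
continuous.

(2) $\Rightarrow$ (1): Take $Z=E(X)$.

(1) $\Rightarrow$ (3): As $X$ is metrizable, some sequence $(g_n)$ in $G$ is
dense in $E(X)$. Fix $z\in Z$. Since $E(X)$ is a group, the points
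$g_nz\in g_nZ$ are also dense, and each $g_nZ$ consists of $\mu$-measurable
maps. For $f\in C(X)$, apply Proposition \ref{p:pettis} with $D=E(X)$,
$Z_n=g_nZ$ and $F_x(p)=f(px)$. We find that $F$ has separable range off a null
set. For each $\varphi\in C(D)$ the function
\[
x\mapsto\|F_x-\varphi\|=\sup_n|f(g_nx)-\varphi(g_n)|
\]
is Borel. So $F$ is measurable for the norm topology. By Lusin's theorem it is
norm continuous on compact sets of measure arbitrarily close to $1$. On such a
set $fG$ is equicontinuous. Let $f$ run over a dense sequence in $C(X)$, choose
the compact sets so that their complements have total measure less than
$\delta$, and let $M$ be their intersection.
\end{proof}

We have not been able to settle the following relative version of Theorem
\ref{t:main}.

\begin{problem}
Let $X$ be a minimal system which is a distal extension of a tame system.
Suppose that $X$ admits a faithful $E$-compatible affine compactification. Must
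$X$ be tame?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} A. Arhangel'skii and M. Tkachenko,
\emph{Topological groups and related structures}, Atlantis Press, Paris, 2008.

\bibitem{BCGR} J. Brzuchowski, J. Cicho\'n, E. Grzegorek and
C. Ryll-Nardzewski, \emph{On the existence of nonmeasurable unions},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{27} (1979), 447--448.

\bibitem{Do} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows},
Contemp. Math. \textbf{385} (2005), 7--37.

\bibitem{Gl87} S. Glasner, \emph{Distal and semisimple affine flows},
Amer. J. Math. \textbf{109} (1987), 115--131.

\bibitem{Gl06} E. Glasner, \emph{On tame dynamical systems},
Colloq. Math. \textbf{105} (2006), 283--295.

\bibitem{Gl18} E. Glasner, \emph{The structure of tame minimal dynamical
systems for general groups}, Invent. Math. \textbf{211} (2018), 213--244.

\bibitem{GM} E. Glasner and M. Megrelishvili, \emph{Banach representations and
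affine compactifications of dynamical systems}, in: Asymptotic geometric
analysis, Fields Inst. Commun. \textbf{68}, Springer, 2013, 75--144;
arXiv:1204.0432.

\bibitem{Gle} A.M. Gleason, \emph{Spaces with a compact Lie group of
transformations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

\bibitem{Ha} R. Haydon, \emph{On a problem of Pe{\l}czy\'nski: Milutin spaces,
Dugundji spaces and AE(0-dim)}, Studia Math. \textbf{52} (1974), 23--31.

\bibitem{HZ} D.M. Hoffmann and A. Zucker, \emph{The structure of tame minimal
flows}, arXiv:2612.47220.

\bibitem{Ko} A. K\"ohler, \emph{Enveloping semigroups for flows},
Proc. Roy. Irish Acad. Sect. A \textbf{95} (1995), 179--191.

\bibitem{Lo} P. Loliencar, \emph{Abstract harmonic analysis on locally compact
right topological groups}, arXiv:1911.11718.

\bibitem{MP} P. Milnes and J. Pym, \emph{Haar measure for compact right
topological groups}, Proc. Amer. Math. Soc. \textbf{114} (1992), 387--393.

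\bibitem{Mo} W.B. Moors, \emph{Fragmentable mappings and CHART groups},
Fund. Math. \textbf{234} (2016), 191--200.

\bibitem{MN} W.B. Moors and I. Namioka, \emph{Furstenberg's structure theorem
via CHART groups}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 954--968.

\bibitem{Na72} I. Namioka, \emph{Right topological groups, distal flows, and a
fixed-point theorem}, Math. Systems Theory \textbf{6} (1972), 193--209.

\bibitem{Na87} I. Namioka, \emph{Radon--Nikod\'ym compact spaces and
fragmentability}, Mathematika \textbf{34} (1987), 258--281.

\bibitem{Ph} R.R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed.,
Lecture Notes in Math. \textbf{1757}, Springer, 2001.

\bibitem{Re1} E. Reznichenko, \emph{Continuity in right semitopological
groups}, arXiv:2205.06316.

\bibitem{Re2} E. Reznichenko, \emph{Metrizability of CHART groups},
arXiv:2210.01631.

\bibitem{SF} S. Shelah and D.H. Fremlin, \emph{Pointwise compact and stable
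sets of measurable functions}, J. Symbolic Logic \textbf{58} (1993), 435--455.

\bibitem{SS} S. Solecki and S.M. Srivastava, \emph{Automatic continuity of
group operations}, Topology Appl. \textbf{77} (1997), 65--75.

\bibitem{Vi} A. Visintin, \emph{Strong convergence results related to strict
convexity}, Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

\end{thebibliography}

\end{document}
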